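\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Connectivity with a referee:\\ one deterministic round needs $\Omega(\sqrt n)$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each node of an $n$-node graph knows its own identifier and those of its neighbors, and sends one message to a referee. How long must the messages be if the referee has to decide whether the graph is connected? We show that deterministic protocols need $\Omega(\sqrt n)$ bits per node, even on average over the nodes. The best previous bound, due to Robinson and Tan, was $\Omega(n^{1/3})$ for the longest message. Our bound also holds for deciding bipartiteness and for finding a spanning tree. On graphs of degeneracy $d\le\sqrt n/5$ we obtain $\Omega(d)$, so deciding connectivity costs as much as reconstructing the graph, up to a logarithmic factor. On the positive side, private coins allow the referee to find the connected components from messages of $O(n^{1/3}\log^2 n)$ bits, which improves on $O(\sqrt n\log n)$. Private coins are thus polynomially stronger than determinism for connectivity. We prove the optimal deterministic bound $\Omega(n)$ when all nodes apply the same function to their neighborhoods; for arbitrary protocols it remains open.
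\end{abstract}

\section{Introduction}\label{se:intro}

No single node of a network can see whether the network is connected, but the neighborhoods of all the nodes together determine the answer. It is natural to ask how far each node can compress its neighborhood, without consulting the others, before the answer is lost.

Becker, Matamala, Nisse, Rapaport, Suchan and Todinca~\cite{BMN} formalized this question by letting every node send one message to a \emph{referee}. The model is now also known as distributed graph sketching. They showed that $O(d^2\log n)$ bits per node suffice to reconstruct a graph of degeneracy $d$, and that $O(\log n)$ bits do not suffice to detect a triangle, a square, or a diameter of at most three. Connectivity was their main open problem, and they also asked about bipartiteness.

Their lower bounds turn a decision protocol into one that reconstructs a large family of graphs. Connectivity resists this approach, and it becomes easy if the nodes share random bits~\cite{AGM}. A polynomial lower bound for deterministic protocols was found only recently, by Robinson and Tan~\cite{RT26}, who proved that some message must have $\Omega(n^{1/3})$ bits. The best upper bound is $n/3+O(\log n)$, due to Holm and Lolck~\cite{HL}.

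\subsection{Our results}

Our main result (Theorem~\ref{th:main}) is that every deterministic one-round protocol for connectivity uses a message of at least $\lfloor\sqrt n/10\rfloor$ bits. The same is true for bipartiteness and for spanning trees. Moreover, on some graph the messages have $\Omega(n^{3/2})$ bits in total (Theorem~\ref{th:total}).

The hard graphs are sparse, which yields a converse to the reconstruction theorem of~\cite{BMN}. For $3\le d\le\sqrt n/5$, deciding connectivity on graphs of degeneracy at most $d$ requires $\lfloor (d-1)/2\rfloor$ bits, while $O(d\log n)$ bits suffice to reconstruct such graphs~\cite{MT}.

On the positive side, we give a protocol with private coins that finds the connected components using $O(n^{1/3}\log^2 n)$ bits per node (Theorem~\ref{th:private}). With the lower bound, this separates private coins from determinism for connectivity. Both improvements are needed for the separation, since the earlier bounds were $\Omega(n^{1/3})$ without coins and $O(\sqrt n\log n)$ with private coins~\cite{HKTZZ}.

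We expect the deterministic complexity of connectivity to be $\Theta(n)$, but we do not prove this in general. We prove it for protocols in which the nodes use a bounded number of distinct local functions (Theorem~\ref{th:common}).

\subsection{The model}

Graphs are simple and undirected, with node set $[n]=\{1,\dots,n\}$. The set of neighbors of $v$ in $G$ is $N_G(v)$. A graph has \emph{degeneracy} at most $d$ if it can be emptied by repeatedly deleting a node of degree at most $d$. Logarithms are to base~2.

\begin{definition}
A \emph{one-round protocol} $\Gamma$ on $n$ nodes consists of a \emph{local function} $f_v:2^{[n]}\to\{0,1\}^*$ for each node $v$, and a \emph{global function}. The output on $G$ is the value of the global function on the \emph{message vector}
\[
\Gamma^l(G)=\bigl(f_1(N_G(1)),\dots,f_n(N_G(n))\bigr).
\]
The \emph{length} of $\Gamma$ is $\max_G\max_v|f_v(N_G(v))|$, and its \emph{total length} is $\max_G\sum_v|f_v(N_G(v))|$, where $G$ ranges over all graphs on $[n]$.
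\end{definition}

As in~\cite{BMN}, computation is free. The referee knows who sent each message. A \emph{spanning tree protocol} must output a spanning tree of every connected graph. Protocols are deterministic unless stated otherwise. With \emph{private coins}, each node has its own independent random bits; with \emph{public coins}, the nodes and the referee see the same random bits.

We repeatedly use the fact that there are fewer than $2^k$ strings of length less than $k$.

\subsection{Related work}

With public coins, Ahn, Guha and McGregor~\cite{AGM} compute a spanning forest with $O(\log^3n)$ bits per node. Nelson and Yu~\cite{NY} proved this optimal, and Yu~\cite{Yu} extended their lower bound to deciding connectivity. With private coins, Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ} compute a spanning forest with $O(\sqrt n\log n)$ bits. Montealegre and Todinca~\cite{MT} gave deterministic protocols with several rounds, and reduced the cost of reconstructing graphs of degeneracy $d$ to $O(d\log n)$.

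The closest work to our lower bound is that of Robinson and Tan~\cite{RT26}, which builds on the graphs of~\cite{NY,Yu}. Against messages of $k$ bits, they use $\Theta(k^2)$ nodes, each attached to one of two shared sets of $\Theta(k)$ nodes. Each of these $\Theta(k^2)$ nodes also has a private set of $\Theta(k)$ possible neighbors, which hides its choice. The private sets account for $n=\Theta(k^3)$. We keep their two shared sets and their use of the Karpovsky--Milman theorem~\cite{KM} to distribute the identifiers. What is new is that all the private sets are replaced by just two common ones. This rests on Lemma~\ref{le:switch}, and on choosing between the two sets only after a collision of messages has been found.

Parter and Tzalik~\cite{PT} study deterministic data structures that answer connectivity queries after edge failures, and place their size between $\widetilde\Omega(n^{3/2})$ and $\widetilde O(n^{7/4})$. There the encoder sees the whole graph, and their lower bound plays no role here. However, one ingredient of their upper bound can be computed locally. Our private-coin protocol combines it with the sampling theorem of~\cite{HKTZZ}.

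\bigskip
Section~\ref{se:hard} contains the lower bounds and Section~\ref{se:private} the private-coin protocol. Section~\ref{se:conclusion} discusses what remains open.

\section{Hard global properties}\label{se:hard}

To defeat a protocol we construct two graphs that have the same message vector but require different answers. A node with a short message has two neighborhoods $T\cup S_0$ and $T\cup S_1$ that it does not distinguish. We would like to put $S_0$ and $S_1$ on opposite sides of a cut, and move the node from one to the other.

The obstacle is the common part $T$, which cannot be assumed empty: the node may simply report its smallest neighbor. The set $T$ ties the node to one side of the cut, and we will not know in advance which side we need. We therefore look for two disjoint common parts, one for each side, that hide the \emph{same} exchange of $S_0$ for $S_1$.

\begin{definition}
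Let $g_0,g_1$ be functions defined on the subsets of a set $W$, and let $k\ge1$. A \emph{$k$-switch} for $(g_0,g_1)$ is a quadruple $(S_0,S_1,T_0,T_1)$ of pairwise disjoint subsets of $W$ such that $S_0$ and $S_1$ are nonempty, the four sets $T_c\cup S_i$ have size $2k$, and
\[
g_0(T_0\cup S_0)=g_0(T_0\cup S_1),\qquad g_1(T_1\cup S_0)=g_1(T_1\cup S_1).
\]
\end{definition}

Switches are found by evaluating one function on a set and the other on its complement.

\begin{lemma}\label{le:switch}
Suppose that $g_0$ and $g_1$ each take at most $2^k$ values. Then every $Y\subseteq W$ of size $4k$ can be partitioned into the four sets of a $k$-switch.
\end{lemma}

\begin{proof}
To each $U\subseteq Y$ of size $2k$ associate the pair $(g_0(U),g_1(Y\setminus U))$. Since $\binom{4k}{2k}>2^{2k}$, two distinct sets $U,U'$ receive the same pair. Put
\[
S_0=U\setminus U',\qquad S_1=U'\setminus U,\qquad T_0=U\cap U',\qquad T_1=Y\setminus(U\cup U').
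\]
These sets partition $Y$, and $S_0,S_1$ are nonempty because $|U|=|U'|$. It remains to observe that
\[
U=T_0\cup S_0,\qquad U'=T_0\cup S_1,\qquad Y\setminus U=T_1\cup S_1,\qquad Y\setminus U'=T_1\cup S_0.\qedhere
\]
\end{proof}

\subsection{Case of a common local function}

We first treat protocols in which many nodes have the same local function. One switch then serves all of them, and the bound is linear.

\begin{theorem}\label{th:common}
If a protocol decides connectivity or bipartiteness, and its nodes use at most $t$ distinct local functions, then its length is at least $\lfloor (n-4)/(8t)\rfloor$.
\end{theorem}

\begin{proof}
Let $k=\lfloor (n-4)/(8t)\rfloor\ge1$ and suppose that the length is less than $k$. Set aside four nodes $p_0,p_1,q_0,q_1$. Among the other nodes there are disjoint sets $X,Y$ of size $4k$, all of whose members use the same local function $f$. By Lemma~\ref{le:switch}, we can partition $Y$ into a switch $(S_0,S_1,T_0,T_1)$ for the functions $N\mapsto f(N\cup\{q_c\})$, $c=0,1$. Likewise we partition $X$ into a switch $(S'_0,S'_1,T'_0,T'_1)$ for the functions $N\mapsto f(N\cup\{p_c\})$.

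In the graph $G$, for $c=0,1$, join every node of $S'_c\cup T'_c\cup\{p_c\}$ to every node of $S_c\cup T_c\cup\{q_c\}$. Attach the remaining nodes to $p_0$ as leaves. Obtain $H$ from $G$ by replacing, for $c=0,1$, the edges between $S'_c$ and $S_c$ with all the edges between $S'_c$ and $S_{1-c}$.

The neighborhood of a node of $S'_c$ changes from $\{q_c\}\cup T_c\cup S_c$ to $\{q_c\}\cup T_c\cup S_{1-c}$. That of a node of $S_c$ changes from $\{p_c\}\cup T'_c\cup S'_c$ to $\{p_c\}\cup T'_c\cup S'_{1-c}$. No other neighborhood changes, so $G$ and $H$ have the same message vector. But $G$ has two components and $H$ is connected.

Now add the edge $p_0p_1$ to both graphs. The message vectors are still equal. The first graph is bipartite, since the new edge is a bridge between two bipartite graphs. The second contains the $5$-cycle $p_0q_0urp_1$, for any $u\in S'_0$ and $r\in S_1$.
\end{proof}

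For $t=1$ this is optimal up to a constant factor, because a node can send its whole neighborhood in $n$ bits. The power sums of~\cite{BMN} are an example with $t=1$, once the redundant identifier of the sender is dropped from the message.

\subsection{One coloring for many switches}

In a general protocol different nodes have different switches, and an identifier may play different roles in them. We need to assign the roles once and for all.

A \emph{coloring} of a set $W$ is a map from $W$ to four colors. We write it as an ordered partition $(R_0,R_1,P_0,P_1)$, whose parts may be empty. A family $\mathcal B$ of colorings \emph{shatters} $Y\subseteq W$ if every coloring of $Y$ extends to a member of $\mathcal B$. We include the short proof of the following form of the Sauer--Shelah lemma.

\begin{lemma}[Karpovsky and Milman~\cite{KM}]\label{le:km}
Let $|W|=w$ and $s\ge0$. If $\mathcal B$ shatters no set of size $s$, then $|\mathcal B|\le4^w\Pr[\Bin(w,1/4)<s]$.
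\end{lemma}

\begin{proof}
If $s=0$ then $\mathcal B$ is empty, and if $w=0<s$ the bound is trivial. Otherwise fix $v\in W$. Let $\mathcal B'$ be the set of restrictions of members of $\mathcal B$ to $W\setminus\{v\}$. Let $\mathcal B''$ consist of those restrictions whose four extensions all belong to $\mathcal B$. Then $|\mathcal B|\le3|\mathcal B'|+|\mathcal B''|$. The family $\mathcal B'$ shatters no set of size $s$, and $\mathcal B''$ shatters no set of size $s-1$. By induction on $w$,
\[
4^{-w}|\mathcal B|\le\tfrac34\Pr[\Bin(w-1,1/4)<s]+\tfrac14\Pr[\Bin(w-1,1/4)<s-1],
\]
and the right side equals $\Pr[\Bin(w,1/4)<s]$.
\end{proof}

A coloring $(R_0,R_1,P_0,P_1)$ is \emph{good} for $(g_0,g_1)$ if there is a $k$-switch with $S_c\subseteq R_c$ and $T_c\subseteq P_c$ for $c=0,1$.

\begin{lemma}\label{le:good}
Suppose that $|W|=32k$ and that $g_0$ and $g_1$ each take at most $2^k$ values. Then a fraction at least $5/8$ of the colorings of $W$ are good for $(g_0,g_1)$.
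\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of colorings that are not good. For any $Y\subseteq W$ of size $4k$, Lemma~\ref{le:switch} provides a coloring of $Y$ all of whose extensions are good. Hence $\mathcal B$ shatters no set of size $4k$. The variable $\Bin(32k,1/4)$ has mean $8k$ and variance $6k$. By Lemma~\ref{le:km} and Chebyshev's inequality,
\[
4^{-32k}|\mathcal B|\le\Pr[\Bin(32k,1/4)<4k]\le\frac{6k}{(4k)^2}\le\frac38.\qedhere
\]
\end{proof}

\subsection{Two graphs with the same messages}

\begin{definition}
A \emph{$k$-frame} consists of four distinct nodes $p_0,p_1,q_0,q_1$ and two disjoint sets $L,W$ of other nodes, with $|L|=64k^2$ and $|W|=32k$. A protocol is \emph{short} on the frame if
\begin{itemize}
\item $|f_u(N)|<k$ for all $u\in L$ and $N\subseteq W\cup\{q_0,q_1\}$, and
\item $|f_r(N)|<k$ for all $r\in W$ and $N\subseteq L\cup\{p_0,p_1\}$.
\end{itemize}
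\end{definition}

For $k\ge1$, a $k$-frame uses $64k^2+32k+4\le100k^2$ nodes. In the next proof, the nodes of $L$ are fooled one at a time by their switches. The nodes of $W$ whose neighborhoods change are so few that we can fool them together, by counting.

\begin{lemma}\label{le:pair}
Let $\Gamma$ be short on a $k$-frame. For each of the following properties, there are graphs $G,H$ of degeneracy at most $2k+1$, with $\Gamma^l(G)=\Gamma^l(H)$, that satisfy it.
\begin{enumerate}
\item[(a)] $G$ is disconnected, $H$ is connected, and both are bipartite.
\item[(b)] $G$ is bipartite and $H$ is not.
\item[(c)] $G$ and $H$ are connected and have no common spanning tree.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The coloring.} For $u\in L$, $c\in\{0,1\}$ and $N\subseteq W$, let $g^u_c(N)=f_u(N\cup\{q_c\})$. Each of these functions takes at most $2^k$ values. By Lemma~\ref{le:good} and averaging, some coloring $(R_0,R_1,P_0,P_1)$ of $W$ is good for $(g_0^u,g_1^u)$ for all $u$ in a set $L'\subseteq L$ with
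\[
|L'|\ge\tfrac58|L|=40k^2.
\]
For each $u\in L'$, fix a corresponding switch $(S_0(u),S_1(u),T_0(u),T_1(u))$. Thus $S_c(u)\subseteq R_c$, $T_c(u)\subseteq P_c$, and
\begin{equation}\label{eq:switch}
f_u\bigl(\{q_c\}\cup T_c(u)\cup S_0(u)\bigr)=f_u\bigl(\{q_c\}\cup T_c(u)\cup S_1(u)\bigr)\qquad(c=0,1).
\end{equation}

\medskip\noindent
\emph{The collision.} Let $R=R_0\cup R_1$. For $z\in\{0,1\}^{L'}$ and $r\in R_c$, define
\[
N_z(r)=\{p_c\}\cup\{u\in L': z_u=c\text{ and }r\in S_c(u)\}.
\]
As $z$ varies, the tuple $(f_r(N_z(r)))_{r\in R}$ takes at most $2^{k|R|}\le2^{32k^2}<2^{|L'|}$ values. So there are $x\neq y$ in $\{0,1\}^{L'}$ with
\begin{equation}\label{eq:collision}
f_r(N_x(r))=f_r(N_y(r))\qquad\text{for all }r\in R.
\end{equation}
Let $I_c=\{u\in L':x_u=c,\ y_u=1-c\}$. Exchanging $x$ and $y$ if necessary, we may assume that $I_0\neq\emptyset$.

\medskip\noindent
\emph{The graphs.} Let $Q=[n]\setminus(L'\cup R)$. This set contains $P_0$, $P_1$ and the nodes $p_0,p_1,q_0,q_1$. For a forest $F$ on $Q$ and $z\in\{x,y\}$, let $G_z(F)$ consist of the following edges:
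\begin{enumerate}
\item[(E1)] each $u\in L'$ is joined to all of $S_{z_u}(u)$;
\item[(E2)] each $u\in I_c$ is joined to all of $T_c(u)\cup\{q_c\}$, for $c=0,1$;
\item[(E3)] $p_c$ is joined to all of $R_c$, for $c=0,1$;
\item[(E4)] the edges of $F$.
\end{enumerate}
Only (E1) depends on $z$. The edges (E2) were chosen after $x$ and $y$, but they do not touch $R$, so the neighborhood of $r\in R$ in $G_z(F)$ is exactly $N_z(r)$.

The graphs $G_x(F)$ and $G_y(F)$ have the same message vector. Indeed, the nodes of $R$ send the same messages by~\eqref{eq:collision}, and the nodes of $I_0\cup I_1$ do so by~\eqref{eq:switch}. Every other node has the same neighborhood in both graphs.

Each node of $L'$ has degree at most $2k+1$. Deleting $L'$ leaves $F$ with some leaves attached, which is a forest. Hence both graphs have degeneracy at most $2k+1$. It remains to choose $F$.

\medskip\noindent
(a) Let $F_1$ consist of two stars: $p_1$ is joined to $P_1\cup\{q_1\}$, and $p_0$ is joined to every other node of $Q\setminus(P_1\cup\{p_1,q_1\})$. Both graphs are bipartite, with $L'\cup\{p_0,p_1\}$ as one side. Since $x_u=c$ for $u\in I_c$, no edge of $G_x(F_1)$ leaves the set
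\[
V_1=\{p_1,q_1\}\cup P_1\cup R_1\cup\{u\in L':x_u=1\}.
\]
This set contains $p_1$ but not $p_0$, so $G_x(F_1)$ is disconnected. In $G_y(F_1)$, every node is within distance two of $p_0$ or $p_1$, because the sets $S_c(u)$ are nonempty. For $u\in I_0$ and $r\in S_1(u)$, this graph also contains the path $p_0q_0urp_1$. Hence it is connected.

\medskip\noindent
(b) Let $F_2=F_1+p_0p_1$. The new edge is a bridge of $G_x(F_2)$, so this graph is bipartite. In $G_y(F_2)$ it closes the above path into a $5$-cycle.

\medskip\noindent
(c) Let $F_3$ consist of two stars: $q_0$ is joined to $P_0$, and $p_0$ is joined to every other node of $Q\setminus(P_0\cup\{q_0\})$. Put $X=\{q_0\}\cup P_0\cup I_0$. In both graphs, $X$ and its complement induce connected subgraphs. The edges leaving $X$ go from $I_0$ to $R_0$ in $G_x(F_3)$, and from $I_0$ to $R_1$ in $G_y(F_3)$. These two sets of edges are nonempty and disjoint. So both graphs are connected, and they have no common spanning tree.
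\end{proof}

\subsection{Deciding connectivity in one round is hard}

\begin{theorem}\label{th:main}
Let $n\ge100$. Every deterministic one-round protocol that decides connectivity, decides bipartiteness, or finds a spanning tree has length at least $\lfloor\sqrt n/10\rfloor$.

If $3\le d\le\sqrt n/5$ and the protocol is only required to be correct on graphs of degeneracy at most $d$, then its length is at least $\lfloor (d-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n/10\rfloor$ for the first statement and $k=\lfloor (d-1)/2\rfloor$ for the second. In both cases $k\ge1$ and $100k^2\le n$, so a $k$-frame exists. A protocol of length less than $k$ is short on it. It then gives the same output on the two graphs of Lemma~\ref{le:pair}(a), (b) or (c), according to the problem, and this output is wrong for one of them. For the second statement, note that $2k+1\le d$.
\end{proof}

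The cost cannot be confined to a few nodes.

\begin{theorem}\label{th:total}
For $n\ge400$, every deterministic one-round protocol for one of these three problems has total length at least $\frac n8\lfloor\sqrt n/20\rfloor$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n/20\rfloor$ and suppose that the total length is less than $nk/8$. Split $[n]$ into sets $A$ and $B$, each of size at least $\lfloor n/2\rfloor$. For $v\in A$ let $\lambda(v)=\max_{N\subseteq B}|f_v(N)|$, and for $v\in B$ let $\lambda(v)=\max_{N\subseteq A}|f_v(N)|$.

In a bipartite graph with sides $A$ and $B$, the neighborhoods of the nodes of $A$ can be chosen independently. So a single graph attains all the maxima on $A$, and $\sum_{v\in A}\lambda(v)<nk/8$. It follows that at least $\lfloor n/2\rfloor-n/8\ge n/4\ge100k^2$ nodes of $A$ have $\lambda(v)<k$. The same holds for $B$. Choose $L\cup\{p_0,p_1\}$ among these nodes of $A$, and $W\cup\{q_0,q_1\}$ among these nodes of $B$. The protocol is short on this frame, and Lemma~\ref{le:pair} shows that it is not correct.
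\end{proof}

Robinson and Tan~\cite{RT26} also prove the bound $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ for public-coin protocols with tiny error probability $\delta$. Our construction extends its range.

\begin{corollary}
A public-coin protocol that decides connectivity with error probability at most $\delta$ on every graph has length $\Omega(\min\{n^{1/2},\log^{1/3}(1/\delta)\})$.
\end{corollary}

\begin{proof}
Fix a $k$-frame. A graph of the kind built in Lemma~\ref{le:pair}(a) is determined by the coloring of $W$ and by the edges between $L$ and $W\cup\{q_0,q_1\}$. So all such graphs, over all protocols, lie in a fixed family of size at most $4^{32k}\,2^{64k^2(32k+2)}\le2^{2240k^3}$. If $\delta<2^{-2240k^3}$, some value of the coins gives a deterministic protocol that is correct on this whole family. By Lemma~\ref{le:pair}, its length is at least $k$. Take the largest $k$ with $100k^2\le n$ and $2240k^3<\log(1/\delta)$.
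\end{proof}

\section{Connected components with private coins}\label{se:private}

The protocol has two parts. A random sample of edges ensures that the cuts it misses contain few edges. A deterministic message then distinguishes an empty cut from a cut with few edges. In~\cite{HKTZZ} the second part recovers the missed edges, at a cost of about $m$ bits per node for $m$ edges. To find the components it is enough to detect these edges, and a lemma of Parter and Tzalik~\cite{PT} does this with about $\sqrt m$ bits.

\subsection{Neighborhood encoding}

Let $t\ge1$, $\ell=\lceil\log n\rceil+2$ and $h=512t\ell$. We use a standard lossless expander. Given sets $\Lambda(v)$ for $v\in[n]$, write $\Lambda(X)=\bigcup_{v\in X}\Lambda(v)$.

\begin{lemma}\label{le:expander}
There are sets $\Lambda(v)\subseteq[h]$ of size $\ell$ such that $|\Lambda(X)|\ge\frac34\ell|X|$ whenever $|X|\le2t$.
\end{lemma}

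\begin{proof}
Split $[h]$ into $\ell$ groups of size $512t$. Form each $\Lambda(v)$ by choosing one uniformly random element from each group, all choices being independent. For a set $X$ of size $j\le2t$, expose its $j\ell$ choices in turn. Each repeats an earlier one with conditional probability at most $2^{-8}$. So more than $j\ell/4$ repetitions occur with probability at most $2^{j\ell}\,2^{-2j\ell}=2^{-j\ell}$. Finally, $\sum_{j\ge1}n^j2^{-j\ell}<1$.
\end{proof}

Fix such sets. The \emph{counts} of a node $v$ in $G$ are the $h$ integers
\[
|\{u\in N_G(v):i\in\Lambda(u)\}|,\qquad i\in[h].
\]
They can be written with $O(t\log^2n)$ bits. The next lemma is a special case of the cut amplification lemma of~\cite{PT}, and the proof is theirs.

\begin{lemma}[Parter and Tzalik~\cite{PT}]\label{le:amplify}
Suppose that every node has the same counts in $G$ and in $H$. If no edge of $G$ leaves a set $S$ but some edge of $H$ does, then more than $\frac34t^2$ edges of $H$ leave $S$.
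\end{lemma}

\begin{proof}
Let $C$ be the set of pairs $(u,v)$ with $u\in S$, $v\notin S$ and $uv\in E(H)$. For $i,j\in[h]$, let $\mu(i,j)$ be the number of pairs $(u,v)\in C$ with $i\in\Lambda(u)$ and $j\in\Lambda(v)$. Let $D$ be the adjacency matrix of $H$ minus that of $G$. Equality of the counts gives $\sum_{v:\,j\in\Lambda(v)}D_{uv}=0$ for all $u$ and $j$. Summing over the nodes $u\in S$ with $i\in\Lambda(u)$, we get
\[
\mu(i,j)=-\sum_{\substack{u,v\in S\\ i\in\Lambda(u),\ j\in\Lambda(v)}}D_{uv}.
\]
Since $D$ is symmetric, $\mu(i,j)=\mu(j,i)$. Define
\[
X_i=\{u:(u,v)\in C\text{ for some $v$ with }i\in\Lambda(v)\},\qquad
Y_i=\{v:(u,v)\in C\text{ for some $u$ with }i\in\Lambda(u)\}.
\]
These sets are disjoint, and $\Lambda(X_i)=\{j:\mu(j,i)>0\}=\{j:\mu(i,j)>0\}=\Lambda(Y_i)$.

Let $X$ be the set of first coordinates of the pairs in $C$, and let $i\in\Lambda(X)$. Then $Y_i$ is nonempty, and hence so is $X_i$. We claim that both have more than $t$ elements. Otherwise, let $Z$ be the smaller of the two and let $Z'$ be a subset of the other with $|Z'|=|Z|\le t$. Then
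\[
\tfrac32\ell|Z|\le|\Lambda(Z\cup Z')|=|\Lambda(Z)|\le\ell|Z|,
\]
a contradiction.

As $X_i\subseteq X$, we have $|X|>t$, and so $|\Lambda(X)|\ge\frac34\ell t$. Each pair of $C$ contributes to exactly $\ell$ of the sets $Y_i$. Therefore $\ell|C|\ge\sum_{i\in\Lambda(X)}|Y_i|>\frac34\ell t^2$.
\end{proof}

\subsection{Decoding the components}

In a \emph{random $s$-out subgraph} of $G$, each node $v$ independently selects a uniformly random set of $\min\{s,\deg v\}$ incident edges, and all selected edges are kept. We use the following result.

\begin{theorem}[Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ}]\label{th:kout}
There are constants $c_0,c_1$ such that, for every $n$-node graph $G$ and every $s\ge c_0\log n$, the expected number of edges of $G$ joining different components of a random $s$-out subgraph is at most $c_1n/s$.
\end{theorem}

\begin{theorem}\label{th:private}
There is a one-round private-coin protocol of length $O(n^{1/3}\log^2n)$ that outputs the connected components of any graph with probability at least $1-1/n$.
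\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $s=\lceil n^{1/3}\rceil$, $m=2c_1n/s$ and $t=\lceil\sqrt{4m/3}\rceil=O(n^{1/3})$. Each node sends its counts, together with its selected edges in $\lceil\log n\rceil$ independent random $s$-out subgraphs. This takes $O((s+t)\log^2n)$ bits.

Let $K$ be the graph on $[n]$ formed by all the selected edges. A \emph{candidate} is a graph that contains $K$, has the reported counts, and has at most $m$ edges joining different components of $K$. The referee outputs the components of any candidate, if there is one.

By Theorem~\ref{th:kout} and Markov's inequality, each sampled subgraph leaves at most $m$ edges of the input graph between its components with probability at least $1/2$. If this happens for one sample, it also holds for $K$. So the input graph is a candidate with probability at least $1-1/n$.

It remains to show that all candidates have the same components. If not, there are candidates $G_1,G_2$ and a component $S$ of $G_1$ such that some edge of $G_2$ leaves $S$. Since $K\subseteq G_1$, the set $S$ is a union of components of $K$. Hence at most $m\le\frac34t^2$ edges of $G_2$ leave $S$, which contradicts Lemma~\ref{le:amplify}.
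\end{proof}

Unlike the protocol of~\cite{HKTZZ}, this one does not output a spanning forest, and its referee performs an exhaustive search. Combining it with Theorem~\ref{th:main} gives the separation.

\begin{corollary}
The optimal length of a deterministic one-round protocol for connectivity exceeds that of a private-coin protocol with error $1/n$ by a factor $\Omega(n^{1/6}/\log^2n)$.
\end{corollary}

\section{Conclusion and open questions}\label{se:conclusion}

The deterministic one-round complexity of connectivity lies between $\Omega(\sqrt n)$ and $n/3+O(\log n)$. On graphs of degeneracy $d\le\sqrt n/5$ it is now known up to a logarithmic factor, and reconstructing the graph is nearly optimal.

The main question left open is whether Theorem~\ref{th:common} holds without its hypothesis, that is, whether every deterministic protocol has length $\Omega(n)$. The proof of Lemma~\ref{le:pair} stops at $\sqrt n$ for a definite reason. Its switches occupy $\Theta(k)$ nodes, whose $\Theta(k^2)$ bits are treated as a single message, and the collision is found among at most $2^n$ vectors. Once $k^2$ exceeds $n$, such a message can describe the whole vector. A stronger bound will probably have to use the locality of the nodes at both ends of the changed edges, as Theorem~\ref{th:common} does in a special case.

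It would also be interesting to know whether the bound for degeneracy $d$ can be raised to $\Omega(d\log n)$ for all $d\le n^{1/2-\varepsilon}$. Finally, for private coins and constant error we know no lower bound beyond the $\Omega(\log^3n)$ of~\cite{Yu}. Is the exponent $1/3$ in Theorem~\ref{th:private} optimal?

\end{document}
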